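\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{An approximation scheme for the edge-connectivity terminal backup problem via Pfaffians and local search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cfam}{\mathcal{C}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized terminal backup problem with edge capacities and edge-connectivity constraints, for which the best known approximation ratio is $4/3$. We give a randomized fully polynomial-time approximation scheme. When the costs are polynomially bounded integers, we find an exact optimum in randomized polynomial time, even if capacities and requirements are given in binary. The algorithm rests on two facts. First, in a normal form of the problem, a minimal solution that is not optimal can be improved while changing the degree parity of at most two nodes. Second, a single Pfaffian accounts for all minimal solutions with prescribed parities, and each of its monomials is supported on a feasible solution.
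\end{abstract}

\section{Introduction}

\subsection{Generalized terminal backup problem}

Let $G=(V,E)$ be an undirected graph with costs $c\colon E\to\mathbb{Q}_+$ and capacities $u\colon E\to\mathbb{Z}_+$. Let $T\subseteq V$ be a set of terminals with requirements $r\colon T\to\mathbb{Z}_+$. In the \emph{edge-connectivity terminal backup} problem we buy a multiset $F$ of edges, with at most $u(e)$ copies of each edge $e$, so that each terminal $t$ has $r(t)$ edge-disjoint paths to $T\setminus\{t\}$. The goal is to minimize $c(F)$. Write $\Cfam(t)=\{X\subseteq V\colon X\cap T=\{t\}\}$, and let $\delta_F(X)$ be the set of edges of $F$ with exactly one end in $X$. By Menger's theorem, the constraints are
\begin{equation}\label{eq:cut}
|\delta_F(X)|\ge r(t)\qquad(t\in T,\ X\in\Cfam(t)).
\end{equation}
We assume that a feasible solution exists, which can be tested by maximum flows.

Anshelevich and Karagiozova~\cite{AK} solved the case $r\equiv1$ in polynomial time. Bern\'ath, Kobayashi and Matsuoka~\cite{BKM} did so for arbitrary $r$ and infinite capacities, and left the capacitated case open. Fukunaga~\cite{Fuk} gave a $4/3$-approximation algorithm for this case and for its node-connectivity variant. Hirai~\cite{Hir} and Hirai and Ikeda~\cite{HI} made these algorithms combinatorial. To our knowledge, no better ratio has been obtained. Since $4/3$ is the integrality gap of the linear programming (LP) relaxation of \eqref{eq:cut}, a better ratio cannot be proved by comparison with that relaxation.

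\begin{theorem}\label{thm:main}
The edge-connectivity terminal backup problem admits the following randomized algorithms. Each always returns a feasible solution, and meets its guarantee with probability at least $1-2^{-|V|}$.
\begin{enumerate}
\item[\rm(i)] For integer costs, an exact algorithm whose running time is polynomial in the input size and $\max_e c(e)$.
\item[\rm(ii)] For rational costs and any $\epsilon>0$, a $(1+\epsilon)$-approximation algorithm whose running time is polynomial in the input size and $1/\epsilon$.
\end{enumerate}
In both statements, $r$ and $u$ are encoded in binary.
\end{theorem}

In particular, a solution with the fewest edges can be found in randomized polynomial time, and the problem is neither strongly NP-hard nor APX-hard unless $\mathrm{NP}=\mathrm{RP}$. The theorem falls short of placing the problem in P, because it uses randomness and its exact part is pseudo-polynomial in the costs. It also does not cover the node-connectivity variant.

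\subsection{Parities and Pfaffians}

A minimal solution decomposes into paths between terminals and \emph{tripods}, each of which joins three distinct terminals to a center~\cite{BKM}. The centers are the nonterminal nodes of odd degree. Our algorithm is a local search over sets of centers.

Local search over parities was used for the weighted general factor problem by Dudycz and Paluch~\cite{DP}, and was extended to valuated jump systems by Kobayashi~\cite{Kob} and by Shao and Xu~\cite{SX}. Those results concern degree constraints. Our constraint at a center depends on which terminals reach it, and so it can be destroyed by a rerouting far from the center. We nevertheless prove that changing two parities at a time suffices. From Shao and Xu we take the idea of relaxing the problem until a third optimum appears, and applying induction to its distances from the first two.

It remains to optimize for a prescribed set of centers. We combine a generating matrix of walks, whose rank across a cut is at most the size of the cut (compare~\cite{Fom,CLL}), with points on a conic that represent the terminals. A center is represented by a basis of the ambient three-dimensional space. The resulting Pfaffian vanishes on every infeasible subgraph, and we find its cheapest monomial by random evaluation, as in~\cite{CGM}.

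\subsection{Structure of this paper}

Section~\ref{sec:pre} gives the decomposition and a normal form. Section~\ref{sec:adj} proves the structural result behind the local search. Section~\ref{sec:alg} constructs the Pfaffian and solves instances in normal form. Section~\ref{sec:cap} handles large capacities and requirements and proves Theorem~\ref{thm:main}. Section~\ref{sec:con} lists the remaining questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Paths and tripods}

Parallel copies count as distinct edges. A path may repeat nodes but not edges, and it is \emph{simple} if it repeats no node. A \emph{$T$-path} joins two distinct terminals. A \emph{tripod} consists of three edge-disjoint paths, its \emph{legs}, from three distinct terminals, its \emph{ends}, to a nonterminal node, its \emph{center}. The following decomposition is due to Bern\'ath, Kobayashi and Matsuoka~\cite{BKM}. We prove the form that we need.

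\begin{lemma}\label{lem:dec}
A multiset $F$ satisfies \eqref{eq:cut} if and only if it contains edge-disjoint $T$-paths and tripods, with distinct centers, such that each terminal $t$ is an end of at least $r(t)$ of them.
\end{lemma}

\begin{proof}
Sufficiency is clear. For necessity, assume that $F$ is minimal. Call $X\in\Cfam(t)$ \emph{tight} if $|\delta_F(X)|=r(t)$. Every edge of $F$ leaves a tight set. By submodularity and posimodularity of the cut function, if $X$ and $Y$ are tight, then $X\cup Y$ is tight when they contain the same terminal, and $Y\setminus X$ is tight otherwise.

Choose disjoint sets $X_t$ ($t\in T$), each empty or a tight member of $\Cfam(t)$, with the largest union. This union contains every tight set $Y\in\Cfam(s)$, since otherwise we could add $Y\setminus\bigcup_{t\ne s}X_t$ to $X_s$. Hence every edge of $F$ has an end in some $X_t$.

If $X_t\neq\emptyset$, Menger's theorem gives $r(t)$ edge-disjoint paths from $t$, one for each $e\in\delta_F(X_t)$, that stay in $X_t$ until their last edge $e$. If $e$ joins $X_s$ and $X_t$, its two paths merge into a $T$-path. If $X_s=\emptyset$, each of the at least $r(s)$ edges at $s$ is already the last edge of a $T$-path.

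The remaining paths end at nonterminals $v\notin\bigcup_tX_t$. At most half of the paths ending at $v$ come from one terminal $t$, since otherwise $X_t\cup\{v\}$ violates \eqref{eq:cut}. Sort them by terminal. If there are $2k$, join the $i$-th to the $(i+k)$-th for $1\le i\le k$. If there are $2k+1$, do this for $2\le i\le k$, and form a tripod from those numbered $1$, $k+1$ and $2k+1$.
\end{proof}

\subsection{Leaf instances}

A \emph{leaf instance} is a multigraph $(W\cup L,E)$ with edge costs and unit capacities, in which each \emph{leaf} $\ell\in L$ has exactly one edge, leading to $W$. The leaves are partitioned into \emph{color classes} $L_t$ ($t\in T$). A set $F\subseteq E$ is \emph{feasible} if $|\delta_F(X)|\ge|L_t|$ whenever $X\cap L=L_t$. This is \eqref{eq:cut} after shrinking each $L_t$ to a terminal with requirement $|L_t|$.

A \emph{packing} is a family of edge-disjoint paths and tripods, with distinct centers, such that the ends of each member are leaves of distinct colors and every leaf is an end of exactly one member. By Lemma~\ref{lem:dec}, $F$ is feasible if and only if it contains a packing. Let $\odd(F)$ be the set of nodes of $W$ that have odd degree in $F$. For the edge set of a packing, this is the set of centers.

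\begin{lemma}\label{lem:leaf}
An instance with unit capacities reduces in polynomial time to a leaf instance, with costs of solutions preserved.
\end{lemma}

\begin{proof}
Let $m=|E|$. Add a node $z$. Attach $r(t)+m$ leaves of color $t$ to each terminal $t$, and join $t$ to $z$ by $m$ edges. Attach to $z$ two further color classes of $m$ leaves each. All new edges have cost zero, so we may assume that they are bought.

If $F\subseteq E$ is feasible together with the new edges, the sets $X\cup L_t$ with $X\in\Cfam(t)$ give \eqref{eq:cut}. Conversely, suppose that $F$ satisfies \eqref{eq:cut}. Then $r(t)$ leaves of color $t$ can be routed through $F$ to leaves at other terminals, and the other $m$ can be routed through $z$. The two new classes reach each other at $z$.
\end{proof}

For $S\subseteq L$, let $\mu(S)$ be the minimum cost of edge-disjoint paths that pair up exactly the leaves in $S$, each joining two different colors. Put $\mu(S)=\infty$ if there are no such paths.

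\begin{lemma}\label{lem:exch}
If $\mu(S)$ and $\mu(S')$ are finite and $S\ne S'$, there is a two-element set $J\subseteq S\sd S'$ with
\[
\mu(S\sd J)+\mu(S'\sd J)\le\mu(S)+\mu(S').
\]
\end{lemma}

This comes from the linear representability of path packings~\cite{Lov,Wah}. See~\cite{SS} for an unweighted exchange theorem. A proof is given in Appendix~\ref{app}.

\section{Structure of adjacent solutions}\label{sec:adj}

This section proves the following theorem.

\begin{theorem}\label{thm:local}
In a leaf instance with positive costs, let $F$ be an inclusion-wise minimal feasible set that is not optimal. Then there is a packing whose edge set $F'$ satisfies $c(F')<c(F)$ and $|\odd(F)\sd\odd(F')|\le2$.
\end{theorem}

\subsection{Configurations}

For the induction we allow unfinished paths. A \emph{$t$-stub at $v\in W$} is a path from a leaf of color $t$ to $v$. A \emph{configuration} is defined like a packing, except that leaves may also be covered by stubs. Its members are edge-disjoint, and each node of $W$ is the center or the end of at most one tripod or stub.

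For a configuration $x$, let $E(x)$ be its edge set, and let $B(x)\subseteq W\times T$ consist of the pairs $(v,t)$ such that $x$ has a $t$-stub at $v$. The \emph{state} $\sigma_x(v)$ is $t$ if $(v,t)\in B(x)$, is $*$ if $v$ is a center, and is $0$ otherwise. Thus $\sigma_x(v)\ne0$ exactly on $\odd(E(x))$.

We give the states the metric of a star with center $0$: two different states have distance one if one of them is $0$, and distance two otherwise. Let $d(x,y)$ be the sum over $v\in W$ of the distances between $\sigma_x(v)$ and $\sigma_y(v)$. The \emph{key} $\kappa(x)$ is the characteristic vector of $E(x)\cup B(x)$. We use two observations.
\begin{enumerate}
\item[(D1)] $d(x,y)$ depends only on $\kappa(x)-\kappa(y)$. Indeed, $v$ contributes one if its degree parities differ, two if they agree but $B(x)$ and $B(y)$ differ at $v$, and zero otherwise.
\item[(D2)] If $B(z)\not\subseteq B(x)\cup B(y)$, then $d(x,y)\le d(x,z)+d(z,y)-2$. Indeed, the triangle inequality has slack at least two at the node of an extra pair.
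\end{enumerate}

A \emph{weighting} $w$ assigns a positive real to each edge and each pair in $W\times T$, and we put $w(x)=w(E(x))+w(B(x))$. Configurations $x$ and $y$ with different keys are \emph{adjacent} if, for some weighting, $\kappa(x)$ and $\kappa(y)$ are exactly the keys of minimum weight.

\begin{theorem}\label{thm:adj}
Adjacent configurations $x$ and $y$ satisfy $d(x,y)\le2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local} from Theorem~\ref{thm:adj}]
Take the convex hull of the characteristic vectors of the edge sets of packings, and add $\mathbb{R}_+^E$. By minimality, $F$ gives a vertex of this polyhedron. Since $F$ is not optimal, $c$ decreases along some edge of the polyhedron leaving this vertex. That edge is bounded, because $c$ is positive. Let $F'$ be its other end. A linear function minimized exactly on a bounded face has positive coefficients. Extend such a function for this edge to a weighting by giving all pairs a sufficiently large weight. This shows that the packings on $F$ and $F'$ are adjacent.
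\end{proof}

\subsection{Adding edges to a configuration}

We first consider improvements that receive no refund for discarded edges.

\begin{lemma}\label{lem:pot}
For every configuration $x$ and weighting $w$, at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] Some configuration $x'$ satisfies $d(x,x')\le2$ and $w(E(x')\setminus E(x))+w(B(x'))<w(B(x))$.
\item[\rm(b)] There is a set $S$ with $B(x)\subseteq S\subseteq W\times T$ that has at most one pair at each node, such that $(v,t)\in S$ implies $\sigma_x(v)\in\{0,t\}$, and every configuration $z$ satisfies
\begin{equation}\label{eq:pot}
w(E(z)\setminus E(x))+w(B(z)\cap S)\ge w(B(x)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails. Let $D_t$ be the flow formed by the paths, legs and stubs of $x$ that start at leaves of color $t$, directed away from those leaves. A \emph{$t$-route} is a simple path, possibly trivial, that starts at a node $a$ with $(a,t)\in B(x)$ and uses only reversed arcs of $D_t$ and edges outside $E(x)$. Its \emph{gain} is $w(a,t)$ minus the weight of its edges outside $E(x)$. Truncating a route, or deleting cycles from a walk of this kind, does not decrease the gain. A $t$-route cannot reach a leaf of another color.

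To \emph{shift} along a $t$-route from $a$ to $v\in W$, augment $D_t$ by one unit along the route and decompose the result into paths. This replaces the stub at $a$ by a stub at $v$, and all other sinks of $D_t$ are still served by color $t$.

Let $\pi_t(v)$ be the maximum of zero and the gains of all $t$-routes ending at $v$. We establish three claims.

\smallskip\noindent
\emph{Claim 1. If $\pi_t(v)>0$, every edge of $E(x)$ at $v$ belongs to $D_t$. In particular, $\sigma_x(v)\in\{0,t\}$ if $v\in W$.}

Suppose first that $v$ lies on a stub or leg of a color $s\ne t$. Shift along a route of positive gain ending at $v$. Join the new stub to the part of that stub or leg from its leaf to $v$, and discard the rest of it. If it was a leg, join the other two legs into a path. Two states become $0$, and (a) holds.

The only other way for the claim to fail is that $v$ lies on a path with no end of color $t$, and $\sigma_x(v)\in\{0,t\}$. If $\sigma_x(v)=0$, shift a $t$-stub to $v$ with positive gain. In either case, the $t$-stub at $v$ and the path form a tripod, and again (a) holds.

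\smallskip\noindent
\emph{Claim 2. If $v\in W$ and $(v,t)\notin B(x)$, then $\pi_t(v)\le w(v,t)$.}

Otherwise $\sigma_x(v)=0$ by Claim~1, and shifting a stub to $v$ gives (a).

\smallskip\noindent
\emph{Claim 3. For $s\neq t$, an $s$-route and a $t$-route with the same last node have total gain at most zero.}

Take a violating $s$-route $P$ and $t$-route $Q$, with $Q$ as short as possible. Then $P$ meets $Q$ only in the last node, since otherwise both could be truncated. Let $A$ be a path of $x$ from color $s$ to color $t$. Suppose that an edge $f$ of $P$ comes after an edge $e$ of $Q$ on $A$. Follow $P$ until it reaches $f$, and then follow $A$ backward to the node at which $Q$ enters $e$. This gives a violating pair with a shorter $t$-route.

Hence we can cut each such $A$ at a point that has the edges of $P$ before it and those of $Q$ after it. Keep only the first half in $D_s$ and only the second half in $D_t$. These flows are now edge-disjoint, and we shift along $P$ and $Q$ separately. The halves can be rejoined at the cutting points, and the two shifted stubs join into a path. Two states become $0$, and (a) holds. This proves Claim~3.

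\smallskip
Let $S=\{(v,t)\in W\times T\colon\pi_t(v)>0\}$. By Claims~1 and~3, it remains only to prove \eqref{eq:pot}. For an edge $e=vv'$, put $\rho(e)=\sum_t|\pi_t(v)-\pi_t(v')|$. If $e\notin E(x)$, routes can be extended along $e$, so Claim~3 gives $\rho(e)\le w(e)$.

The function $\pi_t$ is nonincreasing along $D_t$. It vanishes at centers, at leaves of other colors, and at both ends of each edge of $E(x)$ outside $D_t$. In any configuration $z$, the leaves of color $t$ have edge-disjoint paths to leaves of other colors or to the ends of the $t$-stubs. Summing along these paths, first in $x$ and then in $z$, gives
\[
\rho(E(x))+\sum_{(v,t)\in B(x)}\pi_t(v)
=\sum_t\sum_{\ell\in L_t}\pi_t(\ell)
\le\rho(E(z))+\sum_{(v,t)\in B(z)}\pi_t(v).
\]
Cancel the common edges and pairs. Since $\pi_t(v)\ge w(v,t)$ on $B(x)$, Claim~2 yields
\[
w(B(x)\setminus B(z))\le w(E(z)\setminus E(x))+w\bigl((B(z)\cap S)\setminus B(x)\bigr).
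\]
Adding $w(B(x)\cap B(z))$ to both sides proves \eqref{eq:pot}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adj}}

We use induction on the \emph{size} $(|E(x)\cup E(y)|,\ |E(x)|+|E(y)|)$ of the pair, ordered lexicographically. Delete all edges outside $E(x)\cup E(y)$, and let $w$ witness adjacency.

\subsubsection*{Choice of weights}

Choose $\gamma\in(0,1)$ so that every third key has weight greater than $w(x)+\gamma w(E)$. Apply Lemma~\ref{lem:pot} to $x$, with all edge weights multiplied by $1-\gamma$. In case (a), we have $B(x')\ne B(x)$ and $w(x')<w(x)+\gamma w(E)$. Then $\kappa(x')=\kappa(y)$, and we are done. We may therefore assume that (b) holds for $x$ with a set $S_x$, and likewise for $y$ with a set $S_y$.

Call a pair \emph{cheap} if it is not in $S_x\cup S_y$. For $0\le\lambda\le1$, obtain $w_\lambda$ from $w$ by multiplying the weights of cheap pairs by $\lambda$. Neither $x$ nor $y$ uses a cheap pair. We can arrange that the following statements, and those with $x$ and $y$ interchanged, hold for every configuration $z$.
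\begin{enumerate}
\item[(W1)] If $E(z)=E(x)$, then $B(z)\supseteq B(x)$.
\item[(W2)] If $E(z)\supseteq E(x)\setminus E(y)$ and $E(z)\not\subseteq E(x)$, then $w_0(z)>w(x)$.
\item[(W3)] If $w_0(z)=w(x)$, then $E(z)$ is $E(x)$ or $E(y)$.
\end{enumerate}

For (W1), the stubs of $z$ end at nodes where $\sigma_x\ne0$. Hence $B(z)\cap S_x\subseteq B(x)$, and \eqref{eq:pot} forces equality.

For $z$ as in (W2), inequality \eqref{eq:pot} with the scaled edge weights gives
\[
w_0(z)\ge w(x)-w(E(x)\cap E(y))+\gamma\,w(E(z)\setminus E(x)).
\]
So (W2) holds once we lower the weights of the edges in $E(x)\cap E(y)$ to sufficiently small positive values. This does not affect \eqref{eq:pot}. It also keeps $\kappa(x)$ and $\kappa(y)$ the only optimal keys, since no configuration gains more than they do.

For (W3), perturb the edge weights slightly and generically, subject to $w(x)=w(y)$. This preserves all strict inequalities. It breaks the unwanted ties, because a line through two $0/1$ vectors contains no third one.

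\subsubsection*{Case 1: $x$ is not optimal for $w_0$}

Decrease $\lambda$ from $1$ until a third key becomes optimal for $w_\lambda$. This happens at some $\lambda>0$, and every new optimal key contains a cheap pair. The convex hull of the optimal keys is a $0/1$ polytope of dimension at least two, and $\kappa(x)\kappa(y)$ is one of its edges. Take a two-dimensional face containing this edge. The face projects injectively onto two coordinates, so it is a triangle or a parallelogram. The ends of each of its edges are adjacent, as a small perturbation of the weighting $w_\lambda$ shows.

Let $z$ have a new optimal key. Then $w_0(z)<w(x)$, so (W1) and (W2) give
\begin{equation}\label{eq:shrink}
E(z)\supseteq E(x)\setminus E(y)\quad\Longrightarrow\quad E(z)\subsetneq E(x).
\end{equation}
Thus the pair $(z,y)$ has smaller size than $(x,y)$: either its union is smaller, or $|E(z)|<|E(x)|$. By symmetry, so does the pair $(x,z)$.

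If the face is a triangle with third vertex $\kappa(z)$, induction and (D2) give $d(x,y)\le2+2-2$. If it is a parallelogram, its other vertices satisfy $\kappa(z)-\kappa(z')=\kappa(x)-\kappa(y)$. By \eqref{eq:shrink} and its symmetric form, $E(z)\subsetneq E(x)$ and $E(z')\subsetneq E(y)$. Induction and (D1) give $d(x,y)=d(z,z')\le2$.

\subsubsection*{Case 2: $x$ is optimal for $w_0$}

For each $v\in W$, add a node $\hat v$ and an edge $v\hat v$, and attach new leaves to $\hat v$ as follows.
\begin{itemize}
\item If $\sigma_x(v)=\sigma_y(v)\ne0$, attach one leaf of a new color, owned by both $x$ and $y$.
\item If $\sigma_x(v)\notin\{0,\sigma_y(v)\}$, attach a leaf owned by $x$. Its color is $t$ if $(v,t)\in S_y$ for some $t\ne\sigma_x(v)$, and is new otherwise. Do the same with $x$ and $y$ interchanged.
\end{itemize}
If the owner of a leaf at $\hat v$ has a $t$-stub at $v$, we say that the leaf is \emph{charged} with $(v,t)$. Give the new edges cost zero and the old edges cost $w$.

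Let $L^x$ consist of $L$ and the leaves owned by $x$, and define $L^y$ likewise. Then $|L^x\sd L^y|=d(x,y)$, which we may assume is positive. We have $\mu(L^x)\le w(E(x))$. To see this, extend each stub of $x$ to its new leaf. In each tripod, extend a leg whose color differs from that of the new leaf, and join the other two legs. Similarly $\mu(L^y)\le w(E(y))$.

Take $J$ from Lemma~\ref{lem:exch}, and take optimal path systems for $L^x\sd J$ and $L^y\sd J$. Discard the paths that join two new leaves, and turn each other path ending at a new leaf into a stub. Since $v\hat v$ is a single edge, at most one stub ends at each $v$. We obtain configurations $x'$ and $y'$.

Suppose that a new leaf owned by $x$ produces a stub whose pair $(v,t)$ is not cheap. If $(v,t)\in S_x$, then $t=\sigma_x(v)$ because $\sigma_x(v)\ne0$. If $(v,t)\in S_y$, then again $t=\sigma_x(v)$: for a shared leaf $t=\sigma_y(v)=\sigma_x(v)$, and an unshared leaf would otherwise have color $t$ itself. The same holds for $y$. So each pair of $B(x')$ or $B(y')$ that is not cheap is the charge of the leaf that produced it. Consequently
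\[
w_0(x')+w_0(y')\le w(x)+w(y).
\]
By the assumption of this case, equality holds and $w_0(x')=w(x)$. Equality has two consequences.
\begin{itemize}
\item The pairs of $B(x')$ that are not cheap are ex\-act\-ly the charges of the leaves in $L^x\sd J$.
\item No discarded path uses an old edge. Hence $v\in\odd(E(x'))$ if and only if $L^x\sd J$ has an odd number of leaves at $\hat v$.
\end{itemize}

By (W3), $E(x')$ is $E(x)$ or $E(y)$. Suppose that it is $E(x)$. By (W1) and $w_0(x')=w(x)$, the set of charges of $L^x\sd J$ is $B(x)$. So $L^x\sd J$ and $L^x$ have the same charges, and the same parity at every $\hat v$. Where $\hat v$ has one leaf, parity shows that they agree. Where it has two, each set contains exactly one of them. These two leaves are distinguished by their charges, since the two states differ, so the sets agree there as well. Thus $L^x\sd J=L^x$, which is impossible.

Therefore $E(x')=E(y)$. The same argument now gives $L^x\sd J=L^y$, and so $d(x,y)=|J|=2$. This proves Theorem~\ref{thm:adj}.\qed

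\section{Algorithm for leaf instances}\label{sec:alg}

\subsection{A Pfaffian for prescribed centers}

Work over a field $\mathbb{F}$ of odd characteristic containing distinct elements $a_t$ ($t\in T$).

Each node $v$ has a \emph{site} called $v$, and a site $(v,e)$ for every edge $e$ at $v$. We define two skew-symmetric matrices indexed by the sites. The matrix $Y$ has an indeterminate $\pm\eta_{\alpha\beta}$ for each two distinct sites $\alpha,\beta$ of the same node. The matrix $Z$ has an indeterminate $\pm\xi_e$ for the two sites of each edge $e$. All other entries are zero. The matrix of formal power series
\[
R=\sum_{j\ge0}Y(ZY)^j
\]
is skew-symmetric, and $R(v,v')$ is a signed sum over walks from $v$ to $v'$.

On $\mathbb{F}^3$ take the nondegenerate symmetric form $\langle p,p'\rangle=p_1p'_3-2p_2p'_2+p_3p'_1$. The vectors $h_t=(1,a_t,a_t^2)$ satisfy
\[
\langle h_s,h_t\rangle=(a_s-a_t)^2,
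\]
and any three of them are linearly independent.

Let $O\subseteq W$ with $|O|+|L|$ even. We form a set $I$ of indices $i$, each with a node $v_i$ and a vector $g_i\in\mathbb{F}^3$. A leaf of color $t$ gives one index, with vector $h_t$. A node of $O$ gives three indices, whose vectors form a basis. Define
\[
M(i,j)=\langle g_i,g_j\rangle\,R(v_i,v_j),\qquad \Phi_O=\Pf M.
\]
The \emph{support} of a monomial is the set of edges $e$ such that $\xi_e$ divides it.

\begin{lemma}\label{lem:sound}
The support of every monomial of $\Phi_O$ is feasible.
\end{lemma}

\begin{proof}
Let $F$ be infeasible, and set $\xi_e=0$ for $e\notin F$. It suffices to show that $M$ becomes singular. Take $t$ and $X$ with $X\cap L=L_t$ and $|\delta_F(X)|<|L_t|$, and let $k=|O\cap X|$. Splitting each walk at its first edge leaving $X$ shows that the submatrix of $R$ with rows in $X$ and columns outside $X$ has rank at most $|\delta_F(X)|$.

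A change of basis at a node of $O$ does not change the rank of $M$. Since $\langle h_t,h_t\rangle=0$, we may assume that at each node of $O\cap X$ the first vector is $h_t$ and the second is orthogonal to $h_t$. Consider the $|L_t|+k$ rows given by $L_t$ and these first indices. All of them have vector $h_t$.

Among the columns at nodes of $X$, these rows vanish except in the $k$ columns of third basis vectors. On the other columns, they form a submatrix of $R$ across the cut, up to scaling and repeating columns. Their rank is thus at most $k+|\delta_F(X)|<k+|L_t|$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $F$ is the edge set of a packing whose set of centers is $O$, then $\Phi_O$ has a monomial whose $\xi$-part is $\prod_{e\in F}\xi_e$.
\end{lemma}

\begin{proof}
Each path and each leg of the packing is a walk counted by $R$. Consider the product of their monomials. Each site $(v,e)$ with $e\in F$ occurs in exactly one of its $\eta$-variables, so the product determines the walks. In the expansion of $\Pf M$, the only remaining choice is how the three legs at each center are assigned to its three indices $j_1,j_2,j_3$.

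Up to sign, the coefficient is therefore a product of one factor for each member of the packing. A path with colors $s,t$ contributes $\langle h_s,h_t\rangle$. A tripod with colors $t_1,t_2,t_3$ contributes $\det(\langle h_{t_\alpha},g_{j_\beta}\rangle)_{\alpha,\beta}$. All these factors are nonzero.
\end{proof}

\begin{lemma}\label{lem:oracle}
Suppose that the costs are positive integers, and let $C=c(E)$. If some packing with set of centers $O$ has cost $k$, then a feasible set of cost at most $k$ can be found from $O$, with probability at least $1-2^{-b}$, in time polynomial in the input size, $C$ and $b$.
\end{lemma}

\begin{proof}
Give $\xi_e$ degree $c(e)$ and the $\eta$-variables degree zero. For $E'\subseteq E$, let $\nu(E')$ be the least degree of a monomial of $\Phi_O$ supported in $E'$, or $\infty$ if there is none. Lemma~\ref{lem:complete} gives $\nu(E)\le k\le C$.

Replace $\xi_e$ by $\xi_e\theta^{c(e)}$ on $E'$ and by zero elsewhere. The coefficient of $\theta^j$ in $\Phi_O$ is a polynomial in $\xi,\eta$ of ordinary degree at most $2j+|I|$. Let $\mathbb{F}$ be a prime field of polynomial size greater than $2(2C+|I|)$, and substitute independent uniform values for $\xi$ and $\eta$. The order of $\Phi_O$ in $\theta$ is never below $\nu(E')$. If $\nu(E')\le C$, it equals $\nu(E')$ with probability at least $1/2$, by the Schwartz--Zippel lemma.

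We read this order from $\det M=\Phi_O^2$ modulo $\theta^{2C+1}$. Only the first $2C+1$ terms of $R$ are needed, and the determinant can be computed without divisions~\cite{Ber}. By repetition, we obtain $\min\{\nu(E'),C+1\}$ with any exponentially small error probability.

Now scan the edges, and delete each edge whose deletion leaves $\nu$ unchanged. Any monomial of degree $\nu(E)$ supported in the final set $F$ has support exactly $F$. Hence $c(F)\le\nu(E)$, and $F$ is feasible by Lemma~\ref{lem:sound}.
\end{proof}

The set returned need not satisfy $\odd(F)=O$, and the local search does not require this.

\subsection{Local search}

\begin{lemma}\label{lem:leafalg}
Both parts of Theorem~\ref{thm:main} hold for leaf instances.
\end{lemma}

\begin{proof}
Assume first that the costs are positive integers. Start with a minimal feasible set $F$. Run the algorithm of Lemma~\ref{lem:oracle} for every $O\subseteq W$ with $|O\sd\odd(F)|\in\{0,2\}$. If some output is feasible and cheaper than $F$, replace $F$ by a minimal feasible subset of that output and repeat. Otherwise return $F$.

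There are at most $c(E)$ improvements, so we can make all calls succeed with the required probability. If they do, Theorem~\ref{thm:local} shows that the returned set is optimal.

Let $m=|E|$. For nonnegative integer costs, use the costs $(m+1)c(e)+1$. This proves (i).

For (ii), we may assume that the edges of cost zero are not feasible by themselves. For each positive value $\beta$ of $c$, delete the edges of cost greater than $\beta$. If the instance remains feasible, solve it exactly for the costs
\[
c'(e)=\lfloor mc(e)/(\epsilon\beta)\rfloor+1\le m/\epsilon+1.
\]
Return the best solution found. When $\beta$ is the largest edge cost in an optimal solution $F^*$, the resulting set $F$ satisfies
\[
c(F)\le\frac{\epsilon\beta}{m}c'(F)\le\frac{\epsilon\beta}{m}c'(F^*)\le c(F^*)+\epsilon\beta\le(1+\epsilon)c(F^*).\qedhere
\]
\end{proof}

\section{Large capacities and requirements}\label{sec:cap}

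We return to the original instance, with $n=|V|$ and $m=|E|$, and identify multisets of edges with integer vectors. Let
\[
P(r,u)=\{x\in\mathbb{R}^E\colon 0\le x\le u,\ x(\delta_E(X))\ge r(t)\text{ for }t\in T,\ X\in\Cfam(t)\}.
\]
We use the half-integrality theorem of Fukunaga~\cite[Section~3]{Fuk}: \emph{for integer vectors $r$, $u$ and $l\geq 0$, every vertex of $\{x\in P(r,u)\colon x\ge l\}$ is half-integral.} The lower bound is covered by applying his result to the requirement that remains after buying $l$. Let $x(r,u)$ be the lexicographically smallest point of minimum cost in $P(r,u)$. It is a vertex and can be computed in polynomial time.

\begin{lemma}\label{lem:sens}
For integer data with $P(r,u)$ and $P(r',u')$ nonempty,
\[
\|x(r,u)-x(r',u')\|_\infty\le2\bigl(\|r-r'\|_1+\|u-u'\|_1\bigr).
\]
\end{lemma}

\begin{proof}
By passing through $(\min\{r,r'\},\max\{u,u'\})$, it suffices to consider lowering one requirement or raising one capacity by one. Lowering $r(t)$ amounts to raising from $0$ to $1$ the capacity of a free edge, last in the order, from $t$ to a new terminal of requirement zero. So suppose that $r'=r$ and that $u'$ is obtained by raising $u(e)$.

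Let $x^\tau$ be the lexicographically smallest point of minimum cost in $P(r,u')$ subject to $x(e)=\tau$. By convexity, the two points in the statement either coincide or are $x^{u(e)}$ and $x^\tau$ for some $\tau\in(u(e),u(e)+1]$. The point $x^\tau$ lies on an edge of $P(r,u')$. It is continuous in $\tau$, because the optimal value of an LP is continuous in its right-hand side.

Every edge of $P(r,u')$ meets some unit cube with integer corners in a segment of positive length, and the ends of that segment are half-integral. So the edge has a direction with entries in $\{0,\pm\frac12,\pm1\}$. Each coordinate of $x^\tau$ therefore changes at most twice as fast as $\tau$.
\end{proof}

Put $N=n+n^2m$ and $K=11m(n+m)N$.

\begin{lemma}\label{lem:prox}
Some optimal integer solution $y$ satisfies $\|y-x(r,u)\|_1\le K$.
\end{lemma}

\begin{proof}
Decompose an optimal solution by Lemma~\ref{lem:dec}, using simple paths and legs. There are at most $n$ tripods. By flow decomposition, we may assume that the paths between any two terminals are copies of at most $m$ distinct paths. Set aside all tripods, and one copy of each path of odd multiplicity. These are at most $N$ members. Let $y_0(e)\le3N$ be the number of times they use $e$, and let $r_0(t)\le N$ be the number of them that end at $t$. Put
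\[
r'=2\lceil\max\{r-r_0,0\}/2\rceil,\qquad u'=2\lfloor(u-y_0)/2\rfloor.
\]
The remaining paths have even multiplicities, so they give a point of $P(r',u')$. Since $P(r',u')=2P(r'/2,u'/2)$, the vertex $x(r',u')$ is integral. Hence $y=y_0+x(r',u')$ is an optimal integer solution. Lemma~\ref{lem:sens} gives
\[
\|y-x(r,u)\|_\infty\le3N+2\bigl(n(N+1)+m(3N+1)\bigr)\le K/m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $x=x(r,u)$. There are nonnegative values $\psi(A)$ on simple $T$-paths $A$ whose total is at most $x(e)$ on each edge $e$, and at least $r(t)$ over the paths ending at each terminal $t$. Indeed, apply Lemma~\ref{lem:dec} to $2x$ and $2r$, and put $1/2$ on each path and $1/4$ between each two ends of each tripod. By linear programming and flow decomposition, we find such a $\psi$ with at most $n^2m$ paths in polynomial time.

Buy $\psi'(A)=\max\{\lfloor\psi(A)\rfloor-K,0\}$ copies of each path $A$. Let $b$ be the resulting edge vector, and let $r_1(t)$ be the number of bought paths ending at $t$. The \emph{residual instance} has capacities $u-b$ and requirements $\bar r=\max\{r-r_1,0\}$, whose entries are at most $n^2m(K+1)$. Adding $b$ to any of its solutions gives a solution of the original instance.

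Conversely, we show that $y-b$ solves the residual instance, for $y$ as in Lemma~\ref{lem:prox}. If $b(e)>0$, then $x(e)-b(e)\ge K$, so $y\ge b$. Let $X\in\Cfam(t)$. If $b(\delta_E(X))=r_1(t)$, the residual constraint for $X$ follows from the feasibility of $y$. Otherwise some path $A$ with $\psi'(A)>0$ crosses the cut at least once without ending at $t$, or ends at $t$ and crosses it more than once. Since $\psi(A)-\psi'(A)\ge K$, we get
\[
(x-b)(\delta_E(X))\ge r(t)-r_1(t)+K,
\]
and the constraint follows from $\|y-x\|_1\le K$. The two optimal values thus differ by exactly the cost of $b$.

In a minimal solution, each edge lies in a tight cut, so we may truncate the residual capacities at $\max_t\bar r(t)$. Splitting edges into parallel copies gives an instance of polynomial size with unit capacities. Apply Lemmas~\ref{lem:leaf} and~\ref{lem:leafalg} to it, and add $b$ to the result.
\end{proof}

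\section{Conclusion}\label{sec:con}

For edge-connectivity constraints, we have replaced the ratio $4/3$ by $1+\epsilon$, and by $1$ for polynomially bounded integer costs. Whether there is a deterministic exact polynomial-time algorithm remains open. Randomness enters only in Lemma~\ref{lem:oracle}. The weighted linear matroid parity algorithm~\cite{IK} does not apply there directly, since each edge variable is shared by the three coordinates of $\mathbb{F}^3$.

The node-connectivity variant also remains open. The proof of Lemma~\ref{lem:sound} uses the fact that each edge of a cut contributes at most one to the rank of $R$ across the cut. We do not know how to obtain this property for nodes of large degree while keeping $R$ skew-symmetric in odd characteristic.

\appendix
\section{Proof of Lemma~\ref{lem:exch}}\label{app}

Work over a field of characteristic two with distinct elements $a_t$. Define an alternating matrix indexed by the leaves and by two symbols $e^+,e^-$ for each edge $e$. Up to symmetry, its nonzero entries are as follows.
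\begin{itemize}
\item The entry $(e^+,e^-)$ is $1$.
\item For distinct edges $e,f$ that share a node, the entries $(e^+,f^-)$ and $(e^-,f^+)$ equal an indeterminate $\zeta_{ef}$.
\item For a leaf $\ell$ with color $t$ and edge $e$, the entry $(\ell,e^+)$ is an indeterminate $\zeta_\ell$, and the entry $(\ell,e^-)$ is $a_t\zeta_\ell$.
\end{itemize}
Let $\Psi(S)$ be the Pfaffian of the principal submatrix on $S\subseteq L$ and all the symbols $e^\pm$.

Each term of $\Psi(S)$ is a perfect matching. After identifying $e^+$ with $e^-$, it becomes a disjoint union of unused edges, cycles of the line graph (possibly of length two), and paths of the line graph that pair up $S$. The monomial determines this structure. A path between colors $s$ and $t$ arises in two ways, which together contribute $a_s+a_t$. This is zero exactly when $s=t$. Therefore the edges occurring in any monomial of $\Psi(S)$ contain a path system as in the definition of $\mu(S)$. Conversely, every such system of simple paths gives a monomial with nonzero coefficient.

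Give $\zeta_{ef}$ degree $(c(e)+c(f))/2$, and give $\zeta_\ell$ half the cost of the edge at $\ell$. Then $\mu(S)$ is the least degree of a monomial of $\Psi(S)$. For any $\alpha\in S\sd S'$, the Pfaffian exchange identity~\cite{DW} reads, in characteristic two,
\[
\Psi(S)\Psi(S')=\sum_{\beta\in(S\sd S')\setminus\{\alpha\}}\Psi(S\sd\{\alpha,\beta\})\,\Psi(S'\sd\{\alpha,\beta\}).
\]
Comparing least degrees proves the lemma.\qed

\end{document}
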